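\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{The range of uniqueness for Gelfand problems\\ in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the set of parameters $\lambda$ for which the problem
\[
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}\tag*{$(G)_\lambda$}
\]
has exactly one solution in a bounded domain $\Omega\subset\R^N$. The main example is $f(u)=e^u$, which describes steady temperatures in the theory of thermal ignition. Another is $f(u)=(1+u)^q$ with $q>1$. All solutions are understood to be bounded. We compare the thresholds
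\begin{align*}
\lambda^*&=\sup\{\lambda>0:\ (G)_\lambda\text{ has a solution}\},\\
\lambda_*&=\sup\{\Lambda\ge0:\ (G)_\lambda\text{ has exactly one solution for every }0<\lambda<\Lambda\}.
\end{align*}
For the ball, the answer follows from the work of Joseph and Lundgren and the radial symmetry of solutions.

\medskip\noindent{\bf Theorem A \cite{GNN,JL}.} {\em Let $\Omega$ be the unit ball and $f(u)=e^u$.
\begin{enumerate}
\item If $N\le2$, then $\lambda_*=0$.
\item If $3\le N\le9$, then $0<\lambda_*<\lambda^*$, and there are infinitely many solutions for $\lambda=2(N-2)$.
\item If $N\ge10$, then $\lambda_*=\lambda^*$, and the solutions become unbounded as $\lambda\uparrow\lambda^*$.
\end{enumerate}}

\noindent Brezis and V\'azquez asked whether the unboundedness in Theorem A-(3) persists in convex domains; see \cite{BV} and \cite[Open Problem 6.1]{B}. It does not, and neither does the equality $\lambda_*=\lambda^*$. The next statement records the main facts known about $\lambda_*$ without radial symmetry.

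\medskip\noindent{\bf Theorem B.} {\em
\begin{enumerate}
\item {\rm\cite{DS,Sc,Sch}} Let $N\ge3$ and let $\Omega$ be smooth and star-shaped. If $f(u)=e^u$, or $f(u)=(1+u)^q$ with $q>\frac{N+2}{N-2}$, then $\lambda_*>0$.
\item {\rm(Dancer; see \cite{YZ})} Let $f(u)=e^u$. In all sufficiently large dimensions there are thin ellipsoids in which the minimal solutions stay bounded as $\lambda\uparrow\lambda^*$. By \cite{CR}, the branch then turns back at $\lambda^*$, so that $\lambda_*<\lambda^*$.
\end{enumerate}}

\noindent Part (1) holds for more general supercritical nonlinearities. It is due to Schmitt and Schaaf; see also McGough \cite{Mc}, and \cite{DS} for independent work of Mignot--Puel and Cabr\'e--Majer. Its proof applies Pohozaev's identity to the difference between a solution and the minimal solution $u_\lambda$. That argument requires a bound on $\|x\cdot\nabla u_\lambda\|_\infty$, so the interval of uniqueness it produces depends on the shape and smoothness of $\Omega$.

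These results leave two questions.
\begin{enumerate}
\item Is the uniqueness in Theorem A-(3) asymptotically true without symmetry? That is, does $\lambda_*/\lambda^*$ tend to $1$ as $N\to\infty$, uniformly over all convex, or even all star-shaped, domains?
\item Does Theorem B-(1) hold for the $p$-Laplacian for every $1<p<N$, and for the $k$-Hessian operator for every $k<N/2$?
\end{enumerate}
For Question 1, we know of no earlier positive lower bound for $\lambda_*/\lambda^*$ that is uniform in the domain. For Question 2, radial solutions with $f(u)=e^u$ were described by Jacobsen and Schmitt \cite{JS}. Fleckinger and Reichel \cite{FR} obtained uniqueness for the $p$-Laplacian with $f(u)=1+u^q$ under additional restrictions. We know of no result covering all $p$ in star-shaped domains, and of no nonradial uniqueness result for $k\ge2$.

We answer both questions affirmatively. In Section 2 we prove that for $f(u)=e^u$,
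\[
\lambda_*\ \ge\ \Big(1-\frac6N\Big)\lambda^*\qquad\text{in every bounded star-shaped domain of }\R^N,
\]
with a corresponding bound for powers. By Theorem B-(2), the factor cannot be replaced by $1$. We do not claim that the rate $6/N$ is optimal. In Section 3 we prove that, for the $p$-Laplacian and the $k$-Hessian with a supercritical nonlinearity, $\lambda_*\ge\theta\lambda^*$ with $\theta>0$ independent of the domain. This includes the Laplacian in dimensions $3$ to $6$. Regularity of $\partial\Omega$ is assumed only for the $k$-Hessian.

As in \cite{Sc,Sch}, we compare an arbitrary solution with the minimal one. Instead of using the equation for their difference, we subtract their Pohozaev identities. The boundary terms are ordered because the solutions are, and the resulting inequality contains no derivatives.

\section{Uniqueness on most of the existence range in high dimensions}

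Throughout, $\Omega$ is a bounded domain that is star-shaped with respect to $0$, meaning that $t\Omega\subset\Omega$ for $0\le t\le1$. Solutions of $-\Delta_pu=g(u)$ are weak solutions in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$, extended by zero to $\R^N$.

We shall use Picone's inequality \cite{AH}: for $z,\varphi\ge0$ and $\varepsilon>0$,
\begin{equation}\label{pic0}
|\nabla z|^{p-2}\nabla z\cdot\nabla\Big(\frac{\varphi^p}{(z+\varepsilon)^{p-1}}\Big)\le|\nabla\varphi|^p .
\end{equation}
If $z>0$ solves $-\Delta_pz=h$ with $0\le h\in L^\infty$, then \eqref{pic0} and monotone convergence give
\begin{equation}\label{pic}
\int_\Omega h\,\frac{\varphi^p}{z^{p-1}}\le\int_\Omega|\nabla\varphi|^p
\qquad\text{for }0\le\varphi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega).
\end{equation}

Our main tool is the following comparison. In a smooth domain it expresses the monotonicity in $u$ of the boundary term $\int_{\partial\Omega}|\nabla u|^p\,x\cdot\nu$. To avoid boundary regularity we use finite dilations, as Ros-Oton and Serra \cite{RS} did for a single solution.

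\begin{proposition}\label{poho}
Let $p>1$, let $g$ be continuous on $[0,\infty)$, and put $G(t)=\int_0^tg$. If $0\le v\le u$ are solutions of $-\Delta_pu=g(u)$, then
\[
\int_\Omega\Big[NG(u)-\frac{N-p}p\,ug(u)\Big]\ \ge\ \int_\Omega\Big[NG(v)-\frac{N-p}p\,vg(v)\Big].
\]
\end{proposition}

\begin{proof}
Write $D(\varphi)=\frac1p\int|\nabla\varphi|^p$, all integrals being taken over a ball containing $2\Omega$. For $1<\tau<2$ set
\[
u_\tau(x)=u(x/\tau),\qquad v_\tau(x)=v(x/\tau),\qquad \eta_\tau=(v_\tau-u)_+ .
\]
Since $\Omega\subset\tau\Omega$, the function $u+\eta_\tau=\max(u,v_\tau)$ belongs to $W_0^{1,p}(\tau\Omega)$. The function $v_\tau-\eta_\tau=\min(u,v_\tau)$ lies between $0$ and $u$, so it belongs to $W_0^{1,p}(\Omega)$. We have $-\Delta_pu_\tau=\tau^{-p}g(u_\tau)$ in $\tau\Omega$. Convexity of $D$ therefore gives
\begin{align*}
D(u+\eta_\tau)&\ge D(u_\tau)+\tau^{-p}\int g(u_\tau)(u+\eta_\tau-u_\tau),\\
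D(v_\tau-\eta_\tau)&\ge D(v)+\int g(v)(v_\tau-\eta_\tau-v).
\end{align*}
The left sides add up to $D(u)+D(v_\tau)$, and dilation multiplies $D$ by $\tau^{N-p}$. Hence
\begin{align}
(1-\tau^{N-p})\big(D(u)-D(v)\big)\ge{}&\tau^{-p}\int g(u_\tau)(u-u_\tau)+\int g(v)(v_\tau-v)\notag\\
&+\int\big(\tau^{-p}g(u_\tau)-g(v)\big)\eta_\tau.\label{dil}
\end{align}

Divide by $\tau-1$ and let $\tau\downarrow1$. We have $(u_\tau-u)/(\tau-1)\to-x\cdot\nabla u$ in $L^p$, and likewise for $v$. Also $g(u_\tau)\to g(u)$ in $L^{p/(p-1)}$. Thus the first term on the right tends to $\int g(u)\,x\cdot\nabla u=-N\int G(u)$, and the second tends to $N\int G(v)$. Since $u\ge v$,
\[
\frac{\eta_\tau}{\tau-1}=\Big(\frac{v_\tau-v}{\tau-1}-\frac{u-v}{\tau-1}\Big)_+\longrightarrow(-x\cdot\nabla v)_+\,\mathbf 1_{\{u=v\}}\quad\text{in }L^p .
\]
The other factor in the last integral of \eqref{dil} tends to $g(u)-g(v)$, which vanishes on $\{u=v\}$. So the last term tends to zero, and
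\[
(N-p)\big(D(u)-D(v)\big)\le N\int\big(G(u)-G(v)\big).
\]
It remains to use $pD(u)=\int ug(u)$ and $pD(v)=\int vg(v)$.
\end{proof}

The answer to Question 1 is the following.

\begin{theorem}\label{main}
Set
\[
n=6\quad\text{if }f(u)=e^u,\qquad\quad n=\max\Big\{6,\frac{2(q+1)}{q-1}\Big\}\quad\text{if }f(u)=(1+u)^q,\ q>1 .
\]
Let $N>n$ and let $\Omega\subset\R^N$ be any bounded star-shaped domain. Then $(G)_\lambda$ has exactly one solution for
\[
0<\lambda<\Big(1-\frac nN\Big)\lambda^* .
\]
\end{theorem}

We treat the two cases together. In the power case, replacing $u$ by $qu$ and $\lambda$ by $q\lambda$ leaves $\lambda/\lambda^*$ unchanged. We may thus assume that
\[
f(t)=(1+at)^{1/a},\qquad a=1/q\in[0,1),
\]
where $a=0$ stands for $f(t)=e^t$. With $\ell(t)=1+at$,
\begin{equation}\label{alg}
f'=\frac f\ell,\qquad f''=(1-a)\frac f{\ell^2}=(1-a)f^{1-2a},\qquad f\big(s+\ell(s)t\big)=f(s)f(t).
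\end{equation}
Define $F(t)=\int_0^tf$ and
\[
R(t)=f(t)-1-t,\qquad \rho(t)=\frac{2R(t)}{(1-a)t^2},\qquad B(t)=\Big(\frac n2-1\Big)tR(t)-n\int_0^tR,
\]
with $\rho(0)=1$. The value of $n$ enters through an elementary inequality.

\begin{lemma}\label{calc}
For all $t>0$ and $0<y\le1$ we have $\ t^2(1-y)\big(\rho(t)-\frac1y\big)\le B(t)$.
\end{lemma}

\begin{proof}
Taylor's formula gives
\begin{equation}\label{rho}
\rho(t)=2\int_0^1(1-\tau)f(\tau t)^{1-2a}\,d\tau .
\end{equation}
Suppose first that $a\ge\frac12$, that is, $1<q\le2$. Then $\rho\le1$, so it suffices to show that $B\ge0$. Here $n=2(q+1)/(q-1)$, and
\[
B'=\frac2{q-1}(tR'-qR),\qquad B''=2\big(1-\ell^{\,q-2}\big)\ge0 .
\]
Since $B(0)=B'(0)=0$, the claim follows.

Now let $0\le a<\frac12$, so that $n=6$. The function $h=\sqrt\rho$ is increasing, $h(0)=1$, and
\[
(1-y)\Big(\rho-\frac1y\Big)=h^2+1-yh^2-\frac1y\le(h-1)^2 .
\]
Both $t^2(h-1)^2$ and $B$ vanish at $0$, and $B'=2tR'-4R=2(1-a)t^3hh'$. Comparing derivatives, it is enough to prove
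\begin{equation}\label{need}
(h-1)\Big(\frac{h-1}t+h'\Big)\le(1-a)\,t\,hh' .
\end{equation}
Put $s=\log f(t)$. For $0\le\tau\le1$, the quantity $f(\tau t)$ equals $(1-\tau+\tau e^{as})^{1/a}$ if $a>0$, and $e^{\tau s}$ if $a=0$. It is therefore log-convex in $s$. By \eqref{rho}, so are $\rho$ and $h$. In particular $h$ is convex in $s$, whence
\[
h-1\le s\,\frac{dh}{ds}=s\,\ell\,h' .
\]
Moreover $\rho\le f^{1-2a}\le e^s$, so $h-1\le h\log h\le hs/2$. The left side of \eqref{need} is thus at most
\[
\frac{1-2a}{2}\Big(\frac{s^2\ell}t+s\Big)hh',
\]
where we used the sharper form $\log h\le(1-2a)s/2$ of the last bound. The inequality $\log(1+x)\le x/\sqrt{1+x}$ for $x\ge0$ gives $s^2\ell\le t^2$ and $s\le t$. This proves \eqref{need}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $\lambda<\lambda^*$, monotone iteration from $0$ gives a minimal solution $u_\lambda$. By the strong maximum principle it is strictly increasing in $\lambda$. Fix $\lambda$ as in the statement and set
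\[
\theta=1-\frac nN,\qquad K=\frac\theta{1-\theta},\qquad \Lambda=\frac\lambda\theta<\lambda^*,\qquad v=u_\lambda,\qquad U=u_\Lambda .
\]
Let $u$ be any solution of $(G)_\lambda$, and define
\[
w=u-v\ge0,\qquad \xi=\frac w{\ell(v)},\qquad y=\frac{f'(v)}{f'(U)}\in(0,1),\qquad d\mu=\lambda\,\ell(v)f(v)\,dx .
\]
By \eqref{alg}, $f(u)=f(v)f(\xi)$ and $F(u)-F(v)=\ell(v)f(v)F(\xi)$. Consequently
\begin{equation}\label{weq}
-\Delta w-\lambda f'(v)w=\lambda f(v)R(\xi),\qquad
\int|\nabla w|^2=\int\xi\big(f(\xi)-1\big)d\mu,\qquad
\int\nabla v\cdot\nabla w=\int\xi\,d\mu .
\end{equation}
We derive three inequalities for $\xi$ and then combine them.

\medskip\noindent{\em Step 1.} Proposition \ref{poho} with $p=2$ reads
\[
N\int F(\xi)\,d\mu\ge\frac{N-2}2\int\big(|\nabla w|^2+2\nabla v\cdot\nabla w\big).
\]
In view of \eqref{weq}, this is
\begin{equation}\label{one}
\int\Big[N\big(F(\xi)-\xi\big)-\frac{N-2}2\,\xi\big(f(\xi)-1\big)+2\xi\Big]d\mu\ge0 .
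\end{equation}

\medskip\noindent{\em Step 2.} To control the linear term in \eqref{one}, consider
\[
\Phi(s,S)=\ell(s)-\frac{f(s)}{f'(S)},\qquad Z=\Phi(v,U)=\ell(v)(1-y).
\]
The quotient $f(s)/f'(S)$ is $e^{s-S}$ if $a=0$ and $\ell(s)^q/\ell(S)^{q-1}$ otherwise. In both cases it is convex in $(s,S)$, so $\Phi$ is concave. Since $\Phi(0,0)=0$, we have $Z\in H^1_0(\Omega)$. At $(v,U)$,
\[
\Phi_s=a-y,\qquad \Phi_S=(1-a)\frac{f(v)}{f(U)} .
\]
Test the equation for $v$ with $\Phi_sw$ and the equation for $U$ with $\Phi_Sw$, and add. By concavity and $w\ge0$,
\[
\int\nabla Z\cdot\nabla w\ge\int\lambda f(v)\Big(a-y+\frac{1-a}\theta\Big)w .
\]
Since $f'(v)Z=f(v)(1-y)$, it follows that
\[
\int\big(\nabla Z\cdot\nabla w-\lambda f'(v)Zw\big)\ge\frac{1-a}K\int\xi\,d\mu .
\]
By \eqref{weq}, the left side equals $\int(1-y)R(\xi)\,d\mu$. Therefore
\begin{equation}\label{two}
2\int\xi\,d\mu\le K\int(1-y)\,\xi^2\rho(\xi)\,d\mu .
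\end{equation}

\medskip\noindent{\em Step 3.} We use the stability of $U$. Choose $\Lambda'\in(\Lambda,\lambda^*)$. The function $z=u_{\Lambda'}-U$ is positive, and $-\Delta z\ge\Lambda f'(U)z$ because $f$ is convex. So \eqref{pic} gives $\int|\nabla w|^2\ge\Lambda\int f'(U)w^2$, that is,
\begin{equation}\label{three}
\int\Big[\xi\big(f(\xi)-1\big)-\frac{\xi^2}{\theta y}\Big]d\mu\ge0 .
\end{equation}

\medskip\noindent{\em Step 4.} Insert \eqref{two} into \eqref{one}, add $K$ times \eqref{three}, and divide by $1+K$. Since
\[
N=n(1+K),\qquad \frac{N-2}2-K=\Big(\frac n2-1\Big)(1+K),\qquad K=\theta(1+K),
\]
and
\[
n\big(F(t)-t\big)-\Big(\frac n2-1\Big)t\big(f(t)-1\big)=t^2-B(t),
\]
we arrive at
\[
\int\Big[\xi^2(1-y)\Big(\theta\rho(\xi)-\frac1y\Big)-B(\xi)\Big]d\mu\ge0 .
\]
The integrand vanishes where $\xi=0$. Where $\xi>0$ it is strictly negative, by Lemma \ref{calc} and the inequalities $\theta<1$, $y<1$, $\rho>0$. Hence $\xi=0$ almost everywhere, and $u=v$.
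\end{proof}

\begin{remark}
For $N\ge7$, the condition $N>n$ in the power case is equivalent to $q>\frac{N+2}{N-2}$. This range is optimal: for $1<q\le\frac{N+2}{N-2}$ and smooth $\Omega$ there are at least two solutions for every $\lambda\in(0,\lambda^*)$, by \cite{BN,CR}.
\end{remark}

\section{Uniqueness for the $p$-Laplacian and the $k$-Hessian}

We turn to Question 2. To each operator we attach three numbers, the first being its degree of homogeneity:
\[
\begin{array}{llll}
p\text{-Laplacian},\ 1<p<N:\quad&\gamma=p-1,\quad&c_0=\dfrac{N-p}p,\quad&\omega=1;\\[3mm]
k\text{-Hessian},\ 1\le k<N/2:&\gamma=k,&c_0=\dfrac{N-2k}{k+1},&\omega=\dfrac1k .
\end{array}
\]
With $F(t)=\int_0^tf$, our assumptions are:
\begin{enumerate}
\item[(f1)] $f$ is continuous and nondecreasing on $[0,\infty)$, and positive on $(0,\infty)$;
\item[(f2)] $t^{-r}f(t)$ is nonincreasing on $(0,\delta]$, for some $\delta>0$ and $0<r<\gamma$;
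\item[(f3)] $\displaystyle\limsup_{t\to\infty}\frac{F(t)}{tf(t)}<\frac{c_0}N$.
\end{enumerate}
Condition (f2) is automatic if $f(0)>0$ and $f$ is Lipschitz near $0$. Condition (f3) is supercritical growth. It holds for $e^t$, and for $(1+t)^q$ exactly when $q+1$ exceeds the critical exponent $N/c_0$.

\begin{theorem}\label{plap}
Let $1<p<N$ and assume {\rm(f1)--(f3)}. There is $\theta>0$, depending only on $N$, $p$ and $f$, with the following property. For every bounded star-shaped domain $\Omega\subset\R^N$, the problem
\begin{equation}\label{P}
-\Delta_pu=\lambda f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has an extremal parameter $\lambda^*\in(0,\infty)$, and it has exactly one solution for $0<\lambda\le\theta\lambda^*$.
\end{theorem}

Put $H(t)=NF(t)-c_0tf(t)$. The following inequality serves for both operators. It replaces the linearization used in Section 2.

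\begin{lemma}\label{point}
Assume {\rm(f1)--(f3)}. There are $\kappa>0$ and $m\in(0,\delta)$ such that, for $0<s\le m$ and $t>s$,
\begin{equation}\label{ptw}
H(t)-H(s)<\kappa\,\bar t\,f(t)\bigg[\Big(\frac{f(s)\,\bar t^{\,\gamma}}{f(t)\,s^\gamma}\Big)^\omega-1\bigg],\qquad \bar t=\min(t,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Set $\beta=\omega(\gamma-r)>0$ and $\kappa=N/\beta$. If $t\le\delta$, then by (f2) the bracket is at least
\[
(t/s)^\beta-1\ge\beta\log(t/s)>\beta\,\frac{t-s}t .
\]
By (f1), $H(t)-H(s)\le Nf(t)(t-s)$. This proves \eqref{ptw} for $t\le\delta$.

If $t>\delta>s$, then $-H(s)\le c_0\delta f(t)$, so it suffices to have
\begin{equation}\label{large}
\frac{H(t)}{f(t)}+(c_0+\kappa)\delta<\kappa\delta\Big(\frac{f(s)\,\delta^\gamma}{f(t)\,s^\gamma}\Big)^\omega .
\end{equation}
By (f3), $H(t)/f(t)\to-\infty$. Hence there is $T>\delta$ such that the left side of \eqref{large} is negative for $t\ge T$. On $[\delta,T]$ the left side is bounded. The right side tends to $\infty$ as $s\to0$, uniformly on $[\delta,T]$, because (f2) gives $f(s)s^{-\gamma}\ge f(\delta)\delta^{-r}s^{r-\gamma}$. Thus \eqref{large} holds if $m$ is small.
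\end{proof}

\begin{proof}[Proof of Theorem \ref{plap}]
Let $m$ be as in Lemma \ref{point}. We first show that a solution $v$ with $v\le m$, if there is one, is the only solution. Let $u$ be any solution for the same $\lambda$.

\medskip\noindent{\em Step 1: $v\le u$.} We follow D\'iaz and Sa\'a \cite{DSa}. Put $\chi=\big((v+\varepsilon)^p-(u+\varepsilon)^p\big)_+$. Test the equations for $v$ and $u$ with $\chi/(v+\varepsilon)^{p-1}$ and $\chi/(u+\varepsilon)^{p-1}$, respectively. Subtracting, and applying \eqref{pic0} twice on $\{v>u\}$, we get
\[
\int\frac{f(u)\chi}{(u+\varepsilon)^{p-1}}\le\int\frac{f(v)\chi}{(v+\varepsilon)^{p-1}} .
\]
Let $\varepsilon\to0$, using Fatou's lemma on the left and bounded convergence on the right. Then
\[
\int_{\{v>u\}}\Big(\frac{f(u)}{u^{p-1}}-\frac{f(v)}{v^{p-1}}\Big)(v^p-u^p)\le0 .
\]
On $\{v>u\}$ both functions are less than $\delta$, so the integrand is positive by (f2). This set therefore has measure zero.

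\medskip\noindent{\em Step 2: $v=u$.} Proposition \ref{poho} gives
\begin{equation}\label{HP}
\int_\Omega\big(H(u)-H(v)\big)\ge0 .
\end{equation}
Let $\varphi=\min(u,\delta)$. The equation for $u$ gives $\int|\nabla\varphi|^p=\lambda\int f(u)\varphi$. Applying \eqref{pic} with $z=v$, we find
\begin{equation}\label{HQ}
\int_\Omega\varphi f(u)\bigg[\Big(\frac{f(v)\,\varphi^\gamma}{f(u)\,v^\gamma}\Big)^\omega-1\bigg]\le0 .
\end{equation}
Both integrands vanish where $u=v$. Where $u>v$, Lemma \ref{point} says that the integrand of \eqref{HP} is strictly less than $\kappa$ times that of \eqref{HQ}. Hence $u=v$ almost everywhere.

\medskip\noindent{\em Step 3: existence of a solution $v\le m$.} Let $\psi\in W^{1,p}_0(\Omega)$ solve $-\Delta_p\psi=1$. It is bounded, by comparison with the solution in a ball containing $\Omega$. Suppose that
\begin{equation}\label{small}
\lambda f(m)\,\|\psi\|_\infty^\gamma\le(m/2)^\gamma .
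\end{equation}
Put $\tilde f(t)=f(\min(t_+,m))$ and $\tilde F(t)=\int_0^t\tilde f$. Let $v$ minimize $\int\big(\frac1p|\nabla v|^p-\lambda\tilde F(v)\big)$ over $W_0^{1,p}(\Omega)$. By comparison,
\[
0\le v\le(\lambda f(m))^{1/\gamma}\psi\le m/2 .
\]
By (f2), $F(t)\ge ct^{r+1}$ near $0$ for some $c>0$, and $r+1<p$. So the minimum is negative and $v\not\equiv0$. The strong maximum principle gives $v>0$, and $v$ solves \eqref{P}.

\medskip\noindent{\em Step 4: an upper bound for $\lambda^*$.} We compose with a concave function, as in \cite{BCMR}. Let $b=N/c_0-1$, so that $b>\gamma$. By (f3), $F(t)t^{-b-1}$ is increasing for large $t$. Together with $tf(t)\ge F(t)$, (f1) and (f2), this yields $c>0$ such that
\[
f(t)\ge f_0(t):=c\,(t^r+t^b)\qquad\text{for all }t\ge0 .
\]
Since $r<\gamma<b$, the function $\Psi(t)=\int_0^tf_0^{-1/\gamma}$ is increasing, concave and bounded.

Let $u$ solve \eqref{P} for some $\lambda$. Testing with $\Psi'(u+\varepsilon)^\gamma\eta$, where $0\le\eta\in C_c^\infty(\Omega)$, shows that
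\[
-\Delta_p\Psi(u+\varepsilon)\ge\lambda h_\varepsilon,\qquad h_\varepsilon=\frac{f_0(u)}{f_0(u+\varepsilon)} .
\]
By comparison, $\lambda^{1/\gamma}\psi_\varepsilon\le\Psi(\infty)$, where $\psi_\varepsilon\in W^{1,p}_0(\Omega)$ solves $-\Delta_p\psi_\varepsilon=h_\varepsilon$. As $\varepsilon\to0$, we have $h_\varepsilon\to1$ boundedly, so $\psi_\varepsilon\to\psi$ in $W^{1,p}_0(\Omega)$. Hence
\begin{equation}\label{upper}
\lambda^*\|\psi\|_\infty^\gamma\le\Psi(\infty)^\gamma .
\end{equation}
Thus \eqref{small} holds for all $\lambda\le\theta\lambda^*$ if we take
\begin{equation}\label{theta}
\theta=\frac1{f(m)}\Big(\frac m{2\Psi(\infty)}\Big)^\gamma,
\end{equation}
and this number does not depend on $\Omega$.
\end{proof}

\begin{remark}
The theorem allows $f(0)=0$. Consider the concave--convex problem
\[
-\Delta_pu=\mu u^\alpha+u^q,\qquad 0<\alpha<p-1,\qquad q>\frac{Np}{N-p}-1,
\]
introduced for $p=2$ by Ambrosetti, Brezis and Cerami \cite{ABC}. The substitution $u=\mu^{1/(q-\alpha)}\tilde u$ turns it into \eqref{P} with $f(t)=t^\alpha+t^q$ and $\lambda=\mu^{(q-p+1)/(q-\alpha)}$. Condition (f2) holds with any $r\in(\alpha,p-1)$. So in every bounded star-shaped domain, its Dirichlet problem has exactly one positive bounded solution for small $\mu>0$.
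\end{remark}

It remains to treat the fully nonlinear case. Let $\sigma_k$ be the $k$-th elementary symmetric function, and write $S_k[u]=\sigma_k(-D^2u)$ for its value on the eigenvalues of $-D^2u$. We call $u\in C^\infty(\overline\Omega)$ {\em admissible} if $S_j[u]>0$ on $\overline\Omega$ for $1\le j\le k$. We make the usual assumption that $\partial\Omega$ is smooth and uniformly $(k-1)$-convex. This means that the symmetric functions $\sigma_j(\partial\Omega)$ of its principal curvatures are positive for $j\le k-1$.

We need the following known facts.
\begin{enumerate}
\item[(H1)] (\cite{Ga}; see also \cite{W}.) Let $u,v$ be admissible. The matrix $T^{ij}=\frac{\partial\sigma_k}{\partial A_{ij}}(-D^2u)$ is positive definite and divergence free, and
\[
-T^{ij}u_{ij}=kS_k[u],\qquad -T^{ij}v_{ij}\ge k\,S_k[u]^{1-1/k}S_k[v]^{1/k}.
\]
Adding a nonnegative matrix to $-D^2u$ preserves admissibility and does not decrease $\sigma_k$. If $S_k[v]\le S_k[u]$ in $\Omega$ and $v\le u$ on $\partial\Omega$, then $v\le u$ in $\Omega$.

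\item[(H2)] (\cite{CNS,CW,W}.) There is an admissible $\psi$ with $S_k[\psi]=1$ and $\psi=0$ on $\partial\Omega$. For smooth $g>0$, admissible solutions of $S_k[u]=g(u)$ with zero boundary values and $0\le u\le M$ are bounded in every $C^j(\overline\Omega)$. The bounds depend only on $j$, $k$, $\Omega$, $M$, a positive lower bound for $g$, and bounds for $g$ and its derivatives on $[0,M]$.

\item[(H3)] (Tso \cite{T}.) Such solutions satisfy, with $G(t)=\int_0^tg$,
\[
\int_\Omega\Big[NG(u)-\frac{N-2k}{k+1}\,ug(u)\Big]=\frac1{k+1}\int_{\partial\Omega}\sigma_{k-1}(\partial\Omega)\,|\nabla u|^{k+1}\,x\cdot\nu .
\]
\end{enumerate}

\begin{theorem}\label{hess}
Let $1\le k<N/2$, and let $f$ be smooth, positive and nondecreasing on $[0,\infty)$ and satisfy {\rm(f3)}. There is $\theta>0$, depending only on $N$, $k$ and $f$, with the following property. For every smooth, bounded, uniformly $(k-1)$-convex, star-shaped domain $\Omega\subset\R^N$, the problem
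\[
S_k[u]=\lambda f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has an extremal parameter $\lambda^*\in(0,\infty)$, and it has exactly one admissible solution for $0<\lambda\le\theta\lambda^*$.
\end{theorem}

\begin{proof}
Admissible solutions are strictly superharmonic, hence positive. Condition (f2) holds with $r=k/2$ and some $\delta>0$. Let $m$ be given by Lemma \ref{point}. We go through the same four steps, starting with solutions $u$ and $v$ such that $v\le m$.

\medskip\noindent{\em Step 1.} Since $f(0)>0$, comparison with multiples of $\psi$ shows that $A=\sup_\Omega v/u$ is finite. Suppose that $A>1$. Then $f(v)\le A^rf(u)$ everywhere: this follows from monotonicity where $v\le u$, and from (f2) where $u<v$. So $S_k[v]\le S_k[A^{r/k}u]$, and comparison gives $A\le A^{r/k}$, which is false. Hence $v\le u$.

\medskip\noindent{\em Step 2.} On $\partial\Omega$ we now have $|\nabla v|\le|\nabla u|$, and also $\sigma_{k-1}(\partial\Omega)\,x\cdot\nu\ge0$. Thus (H3) gives \eqref{HP}. Let $\varphi=\min(u,\delta)$, and let $T$ be the matrix associated with $u$. By (H1) and the Cauchy--Schwarz inequality for $T$,
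\begin{align*}
k\lambda\int f(u)\varphi=\int T\nabla\varphi\cdot\nabla\varphi
&\ge\int T\nabla v\cdot\nabla\Big(\frac{\varphi^2}{v+\varepsilon}\Big)\\
&\ge k\lambda\int f(u)^{1-1/k}f(v)^{1/k}\frac{\varphi^2}{v+\varepsilon}.
\end{align*}
Letting $\varepsilon\to0$ gives \eqref{HQ} with $\gamma=k$ and $\omega=1/k$. Lemma \ref{point} then yields $u=v$, exactly as before.

\medskip\noindent{\em Step 3.} Assume \eqref{small}. Let $I$ be the set of $\tau\in[0,1]$ for which $S_k[v]=\lambda f(\tau v)$ has an admissible solution $v\le m$ with zero boundary values. By comparison, any such solution satisfies $v\le m/2$. By (H2), $I$ contains $0$ and is closed.

The linearization at $v$ is the symmetric elliptic operator
\[
L=-\operatorname{div}(T\nabla\,\cdot\,)-\lambda\tau f'(\tau v),
\]
where $T$ is now associated with $v$. Since $tf'(t)\le rf(t)$ on $[0,\delta]$,
\[
Lv=\lambda\big(kf(\tau v)-\tau vf'(\tau v)\big)>0 .
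\]
Pairing with the first Dirichlet eigenfunction shows that the first eigenvalue of $L$ is positive. By the implicit function theorem and elliptic regularity, $I$ is open in $[0,1]$. Hence $1\in I$.

\medskip\noindent{\em Step 4.} Put $\Psi(t)=\int_0^tf^{-1/k}$. This function is smooth and concave, and it is bounded because $f\ge f_0$ as in the previous proof. For any admissible solution $u$,
\[
-D^2\Psi(u)\ge f(u)^{-1/k}(-D^2u).
\]
By (H1), $\Psi(u)$ is admissible and $S_k[\Psi(u)]\ge\lambda$, so $\lambda^{1/k}\psi\le\Psi(u)$. This proves \eqref{upper}, and the theorem follows with $\theta$ given by \eqref{theta}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{ABC} A. Ambrosetti, H. Brezis and G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, {\em J. Funct. Anal.} 122 (1994), 519--543.

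\bibitem{B} H. Brezis, Some of my favorite open problems, {\em Rend. Lincei Mat. Appl.} 34 (2023), 307--335.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, {\em Adv. Differential Equations} 1 (1996), 73--90.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\em Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, {\em Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, {\em Acta Math.} 155 (1985), 261--301.

\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, {\em Comm. Pure Appl. Math.} 54 (2001), 1029--1064.

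\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, {\em Arch. Rational Mech. Anal.} 58 (1975), 207--218.

\bibitem{DSa} J. I. D\'iaz and J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, {\em C. R. Acad. Sci. Paris S\'er. I} 305 (1987), 521--524.

\bibitem{DS} J. Dolbeault and R. Sta\'nczy, Non-existence and uniqueness results for supercritical semilinear elliptic equations, {\em Ann. Henri Poincar\'e} 10 (2010), 1311--1333; arXiv:0901.0224.

\bibitem{FR} J. Fleckinger and W. Reichel, Global solution branches for $p$-Laplacian boundary value problems, {\em Nonlinear Anal.} 62 (2005), 53--70.

\bibitem{Ga} L. G\aa rding, An inequality for hyperbolic polynomials, {\em J. Math. Mech.} 8 (1959), 957--965.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, {\em Comm. Math. Phys.} 68 (1979), 209--243.

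\bibitem{JS} J. Jacobsen and K. Schmitt, The Liouville--Bratu--Gelfand problem for radial operators, {\em J. Differential Equations} 184 (2002), 283--298.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, {\em Arch. Rational Mech. Anal.} 49 (1973), 241--269.

\bibitem{Mc} J. S. McGough, On solution continua of supercritical quasilinear elliptic problems, {\em Differential Integral Equations} 7 (1994), 1453--1471.

\bibitem{RS} X. Ros-Oton and J. Serra, Nonexistence results for nonlocal equations with critical and supercritical nonlinearities, {\em Comm. Partial Differential Equations} 40 (2015), 115--133.

\bibitem{Sc} R. Schaaf, Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry, {\em Adv. Differential Equations} 5 (2000), 1201--1220.

\bibitem{Sch} K. Schmitt, Positive solutions of semilinear elliptic boundary value problems, in {\em Topological Methods in Differential Equations and Inclusions}, Kluwer, 1995, 447--500.

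\bibitem{T} K. Tso, Remarks on critical exponents for Hessian operators, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 113--122.

\bibitem{W} X.-J. Wang, The $k$-Hessian equation, in {\em Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\bibitem{YZ} B. Yu and Y. Zhou, Singular extremal solutions on thin ellipsoids with varying nonlinearities, arXiv:2609.06673 (2026).

\end{thebibliography}

\end{document}
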